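\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mthe}{Theorem}
\newtheorem*{mdef}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Int}{int}

\title{Topological Realization of Non-Compact Poincar\'e Complexes\\ in Dimensions Two and Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
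\maketitle

\begin{abstract}
We show that a non-compact complex which satisfies two-dimensional orientable Poincar\'e duality, both globally and near infinity, is properly homotopy equivalent to a surface. No assumption is made on the fundamental group or on the space of ends. This extends the theorem of Eckmann, M\"uller, and Linnell to the proper category. We also construct a contractible complex which satisfies three-dimensional Poincar\'e duality in the same sense and is not properly homotopy equivalent to any manifold. Hence the existence counterpart of the proper Borel conjecture is true in dimension two and false in dimension three.
\end{abstract}

\section{Introduction}
In this paper, a \emph{complex} is a connected, locally finite, finite-dimensional simplicial complex. Manifolds are connected and have no boundary unless we say otherwise. Surfaces are orientable.

Two questions compare aspherical manifolds with homotopy types. The Borel conjecture asks whether a homotopy type contains at most one closed aspherical manifold. Wall's question asks whether every finite aspherical complex that satisfies Poincar\'e duality is homotopy equivalent to a closed manifold. In dimension two, Wall's question has a positive answer, due to Eckmann, M\"uller, and Linnell \cite{EM,EL}. In dimension three it is open; see \cite{Hillman}. Negative answers to both questions have recently been announced in dimension four \cite{OA1,OA2}.

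For non-compact spaces, both questions are asked in the proper category. A map is \emph{proper} if compact sets have compact pre-images, and a \emph{proper homotopy equivalence} is a homotopy equivalence for which the two maps and the two homotopies are proper. The uniqueness question is then the \emph{proper Borel conjecture}. It fails in high dimensions \cite{CW,Kim}. Das \cite{Das} proved it for all non-compact surfaces, including those of infinite type. In fact, he showed that, apart from the plane and the punctured plane, it suffices to have a \emph{pseudo proper homotopy equivalence}, that is, a proper map which is an ordinary homotopy equivalence.

Here we study the existence question: which proper homotopy types contain a manifold? An open manifold satisfies Poincar\'e duality on each of its open subsets, and the part of this information that survives a proper homotopy equivalence is as follows. Let $X$ be a non-compact complex, and let $[X]\in H_n^{\lf}(X;\Z)$ be a locally finite homology class. For an open set $U\subseteq X$ and a local system $L$ of abelian groups on $U$, the cap product with $[X]$ gives a map
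\[
D_U\colon H^i_c(U;L)\longrightarrow H_{n-i}(U;L),
\]
which is natural for inclusions of open sets. A \emph{neighborhood of infinity} is the complement of a compact set.

\begin{mdef}
We call $(X,[X])$ an \emph{open Poincar\'e complex of formal dimension $n$} if the following hold in all degrees.
\begin{itemize}
\item[(P1)] $D_X$ is an isomorphism for every local system on $X$.
\item[(P2)] Every neighborhood of infinity $U$ contains a neighborhood of infinity $V$ such that, for every local system on $U$, the maps $\ker D_V\to\ker D_U$ and $\coker D_V\to\coker D_U$ are zero.
\end{itemize}
\end{mdef}

This is a homological form of the duality on which proper surgery theory is built \cite{Taylor,Maumary,PR}. The formal dimension may be smaller than the dimension of the complex. Our main theorem is the following.

\begin{mthe}
\emph{Every open Poincar\'e complex of formal dimension two is properly homotopy equivalent to a surface. There is a contractible open Poincar\'e complex of formal dimension three which is not properly homotopy equivalent to any manifold.}
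\end{mthe}

Condition (P2) cannot be omitted from the first statement. For example, let $Q$ be a finite acyclic complex with $\pi_1(Q)\neq1$. The open cone on $\mathbb S^1\vee Q$ is contractible and satisfies (P1) with $n=2$, but its fundamental group at infinity is $\Z*\pi_1(Q)$.

The closest earlier results concern spaces with a cocompact group action, or with bounded geometry and uniform duality; see Bowditch \cite{Bowditch} and Kapovich--Kleiner \cite{KK,KK2}. An open Poincar\'e complex has no such uniformity. It also comes with no transversality, so one cannot begin by cutting it into compact pieces along circles, as one does with a surface. A further difficulty is that the Stallings--Swan theorem fails at infinity: an inverse sequence of $2$-complexes can be cohomologically one-dimensional without being equivalent to a sequence of graphs. This phenomenon is known in shape theory from the work of Spie\.z \cite{Spiez}. We show that it cannot occur at the ends of a Poincar\'e complex of formal dimension two, and we use it to build the example in dimension three.

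\subsection{Main results}
The analog of the Eckmann--M\"uller--Linnell theorem in the proper category is Theorem~\ref{T1}. Combined with the rigidity theorems of \cite{Das}, it gives Theorem~\ref{T2}.

\begin{theo}[Realization in dimension two]\label{T1}
Let $X$ be an open Poincar\'e complex of formal dimension two. Then there are a non-compact surface $\Sigma$ and a proper homotopy equivalence $X\to\Sigma$.
\end{theo}

\begin{theo}[Classification]\label{T2}
The proper homotopy types of open Poincar\'e complexes of formal dimension two correspond bijectively to the homeomorphism types of non-compact surfaces. A pseudo proper homotopy equivalence between two such complexes with non-abelian fundamental groups is a proper homotopy equivalence.
\end{theo}

In dimension three, realization fails within the homotopy type of every orientable aspherical open manifold. The contractible example is the case $M=\R^3$ of the next theorem.

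\begin{theo}[Non-realization in dimension three]\label{T3}
Let $M$ be an orientable, aspherical, non-compact $3$-manifold. Then $M$ is homotopy equivalent to a three-dimensional open Poincar\'e complex of formal dimension three which is not properly homotopy equivalent to any manifold.
\end{theo}

The construction for Theorem~\ref{T3} uses non-compactness in an essential way, and it does not decide Wall's question for finite complexes. We treat only orientable duality. All three proofs are completed in Section~\ref{finish}.

\subsection{Outline of the proofs of Theorem~\ref{T1} and Theorem~\ref{T3}}
Let $X$ be an open Poincar\'e complex of formal dimension two, and let $\pi=\pi_1(X)$.

\subsubsection{Finitely generated covers}
Duality shows that $\pi$ is free. For a finitely generated subgroup $A\ne1$, the ends of the corresponding cover of $X$ make $A$ into a Poincar\'e duality pair. This step follows the idea of the core theorem of Kapovich and Kleiner \cite{KK}. By \cite{EM}, the pair comes from a compact bordered surface $S_A$ (Theorem~\ref{core}).

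\subsubsection{Assembling the surface}
Whether the axes of two elements of $A$ cross can be read off from $X$, so it does not depend on $A$ (Lemma~\ref{axes}). Each element of $\pi$ has only finitely many self-crossings. We deduce that $\pi$ is exhausted by subgroups whose surfaces embed in one another. Their union is a surface $\Sigma$, and there is a pseudo proper homotopy equivalence $q\colon X\to\Sigma$ of degree $\pm1$ (Theorem~\ref{surface}). Up to here, only (P1) is used.

\subsubsection{Removing the kernel at infinity}
Homology alone does not exclude a kernel of $q$ at infinity which is perfect in the sense of inverse sequences. We use (P2) to extend certain $1$-cocycles inward from infinity (Lemma~\ref{extend}). This shows first that the fundamental groups near infinity have free images. It then shows that $x-1$ lies in every power of an augmentation ideal of a free group, for each element $x$ of the kernel. Hence $x=1$ (Theorem~\ref{loops}).

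\subsubsection{The example in dimension three}
A free group has no non-trivial perfect subgroup, but it has chains of non-trivial normal subgroups with $N_{k+1}\subseteq[N_k,N_k]$. We take a $3$-manifold which contains the product of a pair of pants with $[0,\infty)$, and we kill $N_k$ at height $k$. As in Quillen's plus construction, duality is preserved (Theorem~\ref{duality}). For a suitable chain, the resulting fundamental groups at infinity cannot occur in a $3$-manifold (Theorem~\ref{nosandwich}).

\section{Background}
\subsection{Conventions}
A neighborhood of infinity in a complex is \emph{clean} if it is the complement of a finite subcomplex and none of its components has compact closure. Every neighborhood of infinity contains a clean one, and a clean one has finitely many components. If $U$ is the complement of a finite subcomplex, then $H_c^*(U;L)$ is computed by the finitely supported cochains on the open simplices of $U$. A cocycle on these simplices with arbitrary support determines a class in $H^*(U;L)$.

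An inverse sequence of abelian groups is \emph{pro-zero} if each term receives the zero map from some later term. A map of inverse sequences is a \emph{pro-isomorphism} if its kernel and cokernel are pro-zero. The five lemma holds for pro-isomorphisms. When the sequences are indexed by neighborhoods of infinity, these notions do not depend on the cofinal family used.

Let $p\colon\wh U\to U$ be a covering, possibly disconnected, and let $L$ be a local system on $\wh U$. We write $p_!L$ and $p_*L$ for the local systems on $U$ obtained by taking direct sums and direct products over the fibers. Then
\[
H_*(\wh U;L)=H_*(U;p_!L),\qquad H^*_c(\wh U;L)=H^*_c(U;p_!L),\qquad H^*(\wh U;L)=H^*(U;p_*L).
\]
If $U$ is an open subset of a non-compact complex, then no component of $U$ is compact, and so
\begin{equation}\label{zero}
H^0_c(U;L)=0=H_0^{\lf}(U;L)\quad\text{for every }L.
\end{equation}

\subsection{The degree of a proper map}
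Let $X$ be an open Poincar\'e complex of formal dimension two, and let $q\colon X\to\Sigma$ be a proper map to an oriented surface. Its \emph{degree} is defined by $q_*[X]=\deg(q)[\Sigma]$. For an open set $O\subseteq\Sigma$ and a local system on $O$, the projection formula reads
\begin{equation}\label{proj}
q_*\circ D_{q^{-1}(O)}\circ q^*=\deg(q)\,D_O.
\end{equation}

\subsection{Free groups and derivations}
We write $I_G$ for the augmentation ideal of $\Z G$. A \emph{derivation} from $G$ to a left module $L$ is a map with $d(gh)=d(g)+g\,d(h)$. Derivations correspond to module maps $e\colon I_G\to L$ by $e(g-1)=d(g)$. The first cohomology of a connected space is the group of derivations of its fundamental group modulo the inner ones $g\mapsto(g-1)l$.

\begin{theorem}[Stallings--Swan \cite{Stallings,Swan}]\label{SS}
If $I_G$ is projective, that is, if $\cd G\le1$, then $G$ is free.
\end{theorem}

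\begin{theorem}[Magnus; see \cite{Fox}]\label{Magnus}
If $G$ is free, then $\bigcap_nI_G^n=0$.
\end{theorem}

\subsection{Compact bordered surfaces}\label{bordered}
For a set $\Omega$, let $\Delta(\Omega)$ be the kernel of the augmentation $\Z\Omega\to\Z$. The hypothesis of the following theorem says that $A$, with the stabilizers of the orbits in $\Omega$, is an orientable two-dimensional Poincar\'e duality pair in the sense of Bieri and Eckmann \cite{BE}. Its conclusion is the theorem of Eckmann and M\"uller that such pairs are geometric.

\begin{theorem}[\cite{BE,EM}]\label{EM}
Let $A\ne1$ be a finitely generated free group, and let $\Omega$ be an $A$-set with finitely many orbits. Suppose $H^1(A;\Z A)\cong\Delta(\Omega)$ as $A$-modules. Then $A=\pi_1(S)$ for a compact orientable bordered surface $S$, and $\Omega$ is isomorphic to the $A$-set of boundary components of the universal cover of $S$.
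\end{theorem}

We also use some standard facts about curves; see \cite{CB,FM}. Let $S$ be a compact bordered surface whose fundamental group $A$ is non-abelian. Choose a hyperbolic metric with geodesic boundary. Then $\HH/A$ is $S$ with funnels attached, and we identify it with $\Int(S)$. An element $g\neq1$ is peripheral if and only if no axis of an element of $A$ crosses its axis. Every non-cyclic subgroup of $A$ contains two elements with crossing axes.

A connected compact subsurface is \emph{essential} if none of its boundary curves is null-homotopic. Essential subsurfaces with the same non-abelian fundamental group are isotopic. The subsurface \emph{filled} by a non-simple closed geodesic $\gamma$ is the union of a regular neighborhood of $\gamma$ with the complementary disks. It is essential, and its fundamental group is the stabilizer of a component of the pre-image of $\gamma$ in $\HH$. A closed geodesic disjoint from $\gamma$ can be homotoped off this subsurface. Some closed geodesic fills a subsurface isotopic to all of $S$.

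\begin{theorem}[Nielsen; see {\cite[Chapter 13]{Hempel}}]\label{DNB}
An isomorphism between the fundamental groups of two compact bordered surfaces which carries the peripheral elements onto the peripheral elements is induced by a homeomorphism.
\end{theorem}

\subsection{Groups of cohomological dimension two}
The next two theorems are used only for Theorem~\ref{T3}.

\begin{theorem}[{\cite[Sections 7 and 8]{Bieri}}]\label{Bieri}
Let $\cd G\le2$. Then every solvable subgroup of $G$ has Hirsch length at most two. If the center of $G$ contains $\Z^2$, then $G$ is abelian.
\end{theorem}

\begin{theorem}[{\cite[Theorem C]{Kropholler}}]\label{Krop}
Let $G$ be a finitely generated non-cyclic group with $\cd G\le2$. If some infinite cyclic subgroup of $G$ meets all its conjugates non-trivially, then $G$ is the fundamental group of a finite graph of groups whose vertex and edge groups are infinite cyclic.
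\end{theorem}

\section{Ingredients for proving Theorem~\ref{T1}}
Throughout this section, $X$ is an open Poincar\'e complex of formal dimension two, $\pi=\pi_1(X)$, and $\wt X$ is the universal cover. For a subgroup $A\subseteq\pi$, put $X_A=\wt X/A$. For $g\in\pi$, put $X_g=X_{\langle g\rangle}$.

\subsection{The fundamental group}
By (P1), the cap product
\begin{equation}\label{chain}
C_c^{2-*}(\wt X)\longrightarrow C_*(\wt X)
\end{equation}
induces an isomorphism on homology. Both sides are bounded complexes of free $\Z\pi$-modules, so \eqref{chain} is a chain homotopy equivalence over $\Z\pi$.

\begin{lemma}\label{basic}
The cover $\wt X$ is contractible and has one end, and $\pi$ is free. If $\pi\ne1$, then every component of a clean neighborhood of infinity contains a loop which is non-trivial in $\pi$.
\end{lemma}

\begin{proof}
For $i\ge2$, we have $H_i(\wt X)\cong H_c^{2-i}(\wt X)=0$ by \eqref{zero}, so $\wt X$ is contractible. It has one end because $H^1_c(\wt X)\cong H_1(\wt X)=0$. Applying $\mathrm{Hom}_\pi(-,L)$ to \eqref{chain} gives $H^2(\pi;L)\cong H_0^{\lf}(X;L)=0$ for every $L$. So $\pi$ is free by Theorem~\ref{SS}.

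Suppose a component $E$ of a clean neighborhood of infinity has trivial image in $\pi$. Then $E$ lifts homeomorphically to an unbounded subset of $\wt X$ with compact frontier. If $\pi\ne1$, there are two disjoint such lifts, and $\wt X$ has more than one end. This is a contradiction.
\end{proof}

\subsection{Finitely generated covers}
Our aim here is to attach a compact bordered surface to each finitely generated subgroup of $\pi$. The first lemma is the tool with which we construct proper maps.

\begin{lemma}\label{carrier}
Let $Y$ be a non-compact complex and $\Sigma$ a non-compact surface, with $\pi_1(Y)=\pi_1(\Sigma)=G$. Let $U_1\supseteq U_2\supseteq\cdots$ be a cofinal sequence of clean neighborhoods of infinity in $Y$. Let $P_1\subseteq P_2\subseteq\cdots$ be an exhaustion of $\Sigma$ by essential subsurfaces. Write $\Omega_j$ and $\Omega_j'$ for the sets of components of the pre-images of $U_j$ and $\Sigma\setminus P_j$ in the universal covers. Suppose $\lambda_j\colon\Omega_j\to\Omega'_j$ are $G$-maps compatible with inclusions. Then there is a proper map $Y\to\Sigma$ with an equivariant lift which sends every closed simplex contained in $E\in\Omega_j$ into $\lambda_j(E)$.
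\end{lemma}

\begin{proof}
For a closed simplex $\sigma$ of $\wt Y$, take the largest $j$ such that $\sigma$ lies in some $E\in\Omega_j$, and put $\Phi(\sigma)=\lambda_j(E)$. If there is no such $j$, put $\Phi(\sigma)=\wt\Sigma$. The assignment $\Phi$ is equivariant, and $\Phi(\tau)\subseteq\Phi(\sigma)$ when $\tau$ is a face of $\sigma$. Each $\Phi(\sigma)$ is contractible because $P_j$ is essential. By induction on skeleta, there is an equivariant map sending each $\sigma$ into $\Phi(\sigma)$. All but finitely many simplices of $Y$ lie in $U_j$, so the quotient map is proper.
\end{proof}

\begin{theorem}\label{core}
Let $A\ne1$ be a finitely generated subgroup of $\pi$. Then there are a compact bordered surface $S_A$ with $\pi_1(S_A)=A$ and a proper map $q_A\colon X_A\to\Int(S_A)$ which induces the identity on $A$ and a bijection on ends.
\end{theorem}

\begin{proof}
Choose a cofinal decreasing sequence $U_j$ of clean neighborhoods of infinity in $X_A$. Let $\wt U_j\subseteq\wt X$ be their pre-images, and let $\Omega_j=\pi_0(\wt U_j)$. Each $\Omega_j$ has finitely many $A$-orbits. The maps $\Omega_{j+1}\to\Omega_j$ are onto, since $U_j$ is clean. As $\wt X$ is contractible, $H_1(\wt X,\wt U_j)=\Delta(\Omega_j)$.

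Applying $\mathrm{Hom}_A(-,\Z A)$ to \eqref{chain} gives an isomorphism $H^1(A;\Z A)\cong H_1^{\lf}(X_A;\Z A)$ of $A$-modules. So Milnor's exact sequence for locally finite homology takes the form
\[
0\longrightarrow{\varprojlim}^1\,H_2(\wt X,\wt U_j)\longrightarrow H^1(A;\Z A)\longrightarrow\varprojlim\Delta(\Omega_j)\longrightarrow0.
\]
The middle group is countable, because $A$ is finitely generated. The $\varprojlim^1$ of a sequence of countable abelian groups is either zero or uncountable \cite{Gray}, so the left group is zero. An inverse sequence of surjections with countable limit consists eventually of isomorphisms. Hence, after discarding finitely many terms, all the $\Omega_j$ are identified with one $A$-set $\Omega$, and $H^1(A;\Z A)\cong\Delta(\Omega)$.

Theorem~\ref{EM} now gives $S_A$. Exhaust $\Int(S_A)$ by complements of open collars of the boundary. The corresponding sets $\Omega'_j$ are all equal to $\Omega$, so Lemma~\ref{carrier} gives $q_A$. The map induced on ends is the identity of $\Omega/A$.
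\end{proof}

\subsection{Crossing of two elements}
The surfaces $S_A$ have been constructed independently of one another. In this section we compare them. By Theorem~\ref{core}, $X_g$ has exactly two ends for every $g\ne1$.

\begin{definition}
Let $g,h\in\pi$ be non-trivial. A \emph{line of $h$} is a map $\ell\colon\R\to\wt X$ with $\ell(t+1)=h\,\ell(t)$. We say that $h$ \emph{crosses} $g$ if every line of $h$ projects to a proper line in $X_g$ which joins the two ends.
\end{definition}

The following lemma says that this relation, defined in terms of $X$ alone, is the usual one in each $S_A$.

\begin{lemma}\label{axes}
Let $A\subseteq\pi$ be finitely generated and non-abelian, and let $A$ act on $\HH$ with quotient $\Int(S_A)$. For non-trivial $g,h\in A$, the element $h$ crosses $g$ if and only if their axes cross.
\end{lemma}

\begin{proof}
Lift $q_A$ to an equivariant map $\wt q\colon\wt X\to\HH$. It induces a proper map $q_g\colon X_g\to\HH/\langle g\rangle$. Each side of the axis of $g$ contains a lift of a funnel. Since $q_A$ is onto on ends, the image of $\wt q$ goes arbitrarily deep into each such lift. So $q_g$ is onto on ends, and hence bijective on ends.

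Let $\ell$ be a line of $h$. If the two axes coincide, then $g$ and $h$ have a common non-trivial power, and $\ell$ does not project properly to $X_g$. Otherwise, the axes have no common endpoint. The line $\wt q\circ\ell$ stays at a bounded distance from the axis of $h$. So it projects properly to $\HH/\langle g\rangle$, and it joins the two ends exactly when the axes cross. As $q_g$ is proper and bijective on ends, the same holds for the projection of $\ell$ to $X_g$.
\end{proof}

For $g\ne1$, define
\[
\mathcal C(g)=\{x\in\pi: xgx^{-1}\text{ crosses }g\},\qquad A(g)=\langle\mathcal C(g)\rangle.
\]
One should think of $A(g)$ as the group of the subsurface filled by $g$, in a surface which has not been constructed yet.

\begin{lemma}\label{fill}
Let $g\in\pi$ be non-trivial.
\begin{enumerate}
\item[(1)] There is a compact set $K_g\subseteq X$ such that no element freely homotopic to a loop in $X\setminus K_g$ crosses $g$.
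\item[(2)] The group $A(g)$ is finitely generated.
\item[(3)] Let $A\ni g$ be a finitely generated non-abelian subgroup of $\pi$. The closed geodesic of $g$ in $S_A$ is non-simple if and only if $A\cap\mathcal C(g)\ne\varnothing$. In that case, it fills a subsurface with fundamental group $\langle A\cap\mathcal C(g)\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a compact set $K\subseteq\wt X$ whose image in $X_g$ separates the two ends. If $h$ crosses $g$, then every line of $h$ meets $\langle g\rangle K$. So (1) holds with $K_g$ the image of $K$ in $X$.

Fix a line $\ell$ of $g$. If $x\in\mathcal C(g)$, then $x\ell$ meets $\langle g\rangle K$. Thus $x\in\langle g\rangle y\langle g\rangle$ for one of the finitely many $y$ with $y\,\ell([0,1])\cap K\neq\varnothing$. The set $\mathcal C(g)$ is invariant under multiplication by $g$ on either side. So it is a finite union of double cosets of $\langle g\rangle$, which proves (2).

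For (3), let $\alpha$ be the axis of $g$. By Lemma~\ref{axes}, for $x,y\in A$ the lines $x\alpha$ and $y\alpha$ cross if and only if $x^{-1}y\in\mathcal C(g)$. This gives the first assertion. Suppose $A\cap\mathcal C(g)$ is non-empty. This set is invariant under right multiplication by the stabilizer of $\alpha$, so the group it generates contains that stabilizer. Hence this group consists exactly of those $x\in A$ for which $x\alpha$ is joined to $\alpha$ by a chain of crossing translates. In other words, it is the stabilizer of the component of $A\alpha$ which contains $\alpha$.
\end{proof}

\subsection{A pseudo proper homotopy equivalence to a surface}
We can now glue some of the surfaces $S_A$ together. The next lemma will be used to compute the degree.

\begin{lemma}\label{degree}
Let $q\colon X\to\Sigma$ be a pseudo proper homotopy equivalence to a surface. Suppose that, for some $g\ne1$, the lift $q_g\colon X_g\to\Sigma_g$ to the covers with group $\langle g\rangle$ is onto on ends. Then $\deg(q)=\pm1$.
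\end{lemma}

\begin{proof}
The cover $\Sigma_g$ is an open annulus. Let $\xi$ generate $H^1_c(\Sigma_g;\Z)$. By hypothesis, $q_g^*\xi$ takes the value $\pm1$ on some proper line in $X_g$. So it generates $H^1_c(X_g;\Z)\cong H_1(X_g;\Z)\cong\Z$. Also, $q_g$ is an isomorphism on $H_1$. Now apply \eqref{proj} with coefficients in $\Z[\pi/\langle g\rangle]$.
\end{proof}

\begin{theorem}\label{surface}
There are a non-compact surface $\Sigma$ and a pseudo proper homotopy equivalence $q\colon X\to\Sigma$ of degree $\pm1$.
\end{theorem}

\begin{proof}
Suppose first that $\pi=1$. Then $X$ is contractible, so $\varinjlim_KH^1(X\setminus K;\Z)\cong H^2_c(X;\Z)\cong\Z$. Represent a generator by a map $\theta\colon X\setminus K\to\mathbb S^1$, and choose a proper function $\rho\colon X\to[0,\infty)$ which vanishes near $K$. Then $q=\rho\theta\colon X\to\mathbb C$ is proper and is an isomorphism on $H^2_c$. So its degree is $\pm1$. If $\pi\cong\Z$, apply Theorem~\ref{core} with $A=\pi$, and then Lemma~\ref{degree}. From now on, $\pi$ is non-abelian.

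\medskip\noindent\emph{Step 1: the surface.}
Let $B\subseteq\pi$ be finitely generated and non-abelian, and choose $g\in B$ whose geodesic fills $S_B$. By Lemma~\ref{fill}, $A(g)$ is a finitely generated group containing $B$. Since $\pi$ is countable, repeating this gives elements $g_j$ such that the groups $A_j=A(g_j)$ are non-abelian, increasing, and exhaust $\pi$. Put $P_j=S_{A_j}$.

By Lemma~\ref{fill}(3), $g_j$ fills an essential subsurface $Q_j\subseteq\Int(P_{j+1})$ with fundamental group $A_j$. Apply Lemma~\ref{axes} to $A_j$ and to $A_{j+1}$. It shows that the peripheral elements of $P_j$ and those of $Q_j$ have the same description: they are the non-trivial elements of $A_j$ crossed by no element of $A_j$. By Theorem~\ref{DNB}, there is a homeomorphism $P_j\to Q_j$ inducing the identity of $A_j$. Let $\Sigma$ be the union of the $P_j$ under these embeddings. It is a non-compact surface with $\pi_1(\Sigma)=\pi$, exhausted by the essential subsurfaces $P_j$. For every $m>j$, the subsurface filled by $g_j$ in $P_m$ has group $A_j$, so it is isotopic to $P_j$.

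\medskip\noindent\emph{Step 2: the proper map.}
Let $T_j$ be the tree dual to the pre-image of $\partial P_j$ in $\wt\Sigma$. Call its vertices \emph{inner} if they lie over $P_j$, and \emph{outer} otherwise. The outer vertices form the set $\Omega'_j$ of Lemma~\ref{carrier}. Since $P_j$ is not an annulus, no non-trivial element fixes two edges at an inner vertex. So a non-trivial element fixes at most one outer vertex.

Choose a cofinal decreasing sequence of clean neighborhoods of infinity $U_j\subseteq X\setminus K_{g_j}$. Let $E$ be a component of the pre-image of $U_j$ in $\wt X$, and let $B$ be its stabilizer. By Lemma~\ref{basic}, $B\ne1$. We claim that $B$ fixes an outer vertex of $T_j$.

Let $1\neq h\in B$, and take $m>j$ with $h\in A_m$. No conjugate of $h$ crosses $g_j$, by Lemma~\ref{fill}(1). So the closed geodesics of $h$ and $g_j$ in $P_m$ do not cross. They are distinct, since the second one crosses itself, and therefore they are disjoint. Hence $h$ can be homotoped off $P_j$. Thus each non-trivial element of $B$ fixes exactly one outer vertex.

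Suppose $h,h'\in B$ fix different outer vertices. Then $\langle h,h'\rangle$ is not cyclic. It is finitely generated and each of its elements fixes a vertex, so it has a global fixed vertex. This vertex must be inner. Each element of $\langle h,h'\rangle$ also fixes an outer vertex, and hence an edge at that inner vertex. So a conjugate of $\langle h,h'\rangle$ is a non-cyclic subgroup of $\pi_1(P_j)$ consisting of peripheral elements. This is impossible (Section~\ref{bordered}), and the claim follows.

Define $\lambda_j(E)$ to be the unique outer vertex fixed by $B$. By uniqueness, the maps $\lambda_j$ are equivariant and compatible with inclusions. Lemma~\ref{carrier} gives a proper map $q\colon X\to\Sigma$ inducing the identity on $\pi$. It is a homotopy equivalence, as both spaces are aspherical.

\medskip\noindent\emph{Step 3: the degree.}
Let $g=g_1$, and let $h\in A_1$ be a conjugate of $g$ which crosses $g$. The cover of $\Sigma$ with group $A_1$ is homeomorphic to $\Int(P_1)$. So $\wt\Sigma$ is $A_1$-equivariantly homeomorphic to $\HH$, and the axes of $g$ and $h$ cross there. The image of a line of $h$ therefore joins the two ends of $\Sigma_g$. Hence $q_g$ is onto on ends, and Lemma~\ref{degree} applies.
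\end{proof}

\subsection{Extending cocycles from infinity}
The rest of this section prepares the proof that $q$ is a proper homotopy equivalence. Here we derive three consequences of (P2). The first says that $X$ is cohomologically one-dimensional near infinity.

\begin{lemma}\label{H2}
Let $U$ be a clean neighborhood of infinity. Then there is a neighborhood of infinity $V\subseteq U$ such that $H^2(U;L)\to H^2(V;L)$ is zero for every local system $L$ on $U$.
\end{lemma}

\begin{proof}
We treat each component $U'$ of $U$ separately. Let $G=\pi_1(U')$, and let $C_*$ and $C_c^*$ denote chains and finitely supported cochains with coefficients in $\Z G$. Consider subcomplexes $Z\subseteq U'$ which contain all but finitely many simplices of $U'$. The cap product is a map of bounded complexes of free $\Z G$-modules
\[
C_c^{2-*}(\Int Z)\longrightarrow C_*(Z).
\]
Let $\mathcal K(Z)$ be its mapping cone. By (P2), the groups $H_*(\mathcal K(Z))$ form a pro-zero system. Fix $Z$. By Lemma~\ref{ghost}, there is $Z'\subseteq Z$ such that $\mathcal K(Z')\to\mathcal K(Z)$ is null-homotopic. Then the composite $C_*(Z')\to C_*(Z)\to\mathcal K(Z)$ is null-homotopic. So $C_*(Z')\to C_*(Z)$ factors, up to homotopy, through $C_c^{2-*}(\Int Z)$. Applying $\mathrm{Hom}_G(-,L)$, we see that $H^2(Z;L)\to H^2(Z';L)$ factors through $H_0^{\lf}(\Int Z;L)$. This group is zero by \eqref{zero}.
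\end{proof}

On a surface, a $1$-cocycle defined near infinity is dual to a family of arcs, and it extends inward if the loose endpoints of these arcs can be joined up. The following lemma is the analog for $X$.

\begin{lemma}\label{extend}
Let $V\subseteq U$ be clean neighborhoods of infinity, and let $L$ be a local system on $U$. Let $\theta$ be an endomorphism of $L$ which induces zero on $H_0(W;L)$ for every clean $W\subseteq U$. Then for each $\alpha\in H^1(V;L)$, some class in $H^1(U;L)$ agrees with $\theta\alpha$ on a neighborhood of infinity.
\end{lemma}

\begin{proof}
By (P2), choose a clean $W\subseteq V$ such that $\ker D_W\to\ker D_V$ is zero. Choose a subcomplex $Z\subseteq W$ containing all but finitely many simplices of $X$. Represent $\alpha|Z$ by a simplicial cocycle $a$, and extend $a$ by zero. Then $\delta a$ is supported on those simplices outside $Z$ which have a face in $Z$. There are finitely many of these, so $\delta a$ defines a class in $H^2_c(W;L)$. We have
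\[
D_W[\theta\,\delta a]=\theta\,D_W[\delta a]=0\quad\text{in }H_0(W;L).
\]
Hence $\theta\,\delta a=\delta b$ for a finitely supported cochain $b$ on $V$. Extended by zero, $\theta a-b$ is a cocycle on $U$. It equals $\theta a$ on all but finitely many edges.
\end{proof}

\begin{definition}
Let $U$ be a neighborhood of infinity. A covering $\wh U\to U$ \emph{unwraps the ends} if each component of each clean $W\subseteq U$ contains a loop no positive power of which has a closed lift. We write $\wh V$ for the pre-image of a subset $V\subseteq U$.
\end{definition}

\begin{lemma}\label{cover}
Let $V\subseteq U$ be clean, and suppose $p\colon\wh U\to U$ unwraps the ends. Let $L$ be a local system on $\wh U$, and let $\alpha\in H^1(\wh V;L)$. Then there is a clean $V'\subseteq V$ such that $\alpha|\wh V'$ extends to a class in $H^1(\wh U;L)$.
\end{lemma}

\begin{proof}
Let $t$ be a loop as in the definition. It permutes a fiber of $p$ with all orbits infinite. So $t-1$ is surjective on the fiber of $p_*L$: a pre-image of a given element can be found recursively along each orbit. Hence $H_0(W;p_*L)=0$ for every clean $W\subseteq U$. Apply Lemma~\ref{extend} to $p_*L$, with $\theta$ the identity.
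\end{proof}

Together, Lemma~\ref{H2} and Lemma~\ref{cover} give a substitute for the Stallings--Swan theorem at infinity.

\begin{theorem}\label{free}
Let $U$ be a clean neighborhood of infinity which has a covering that unwraps the ends. Then there is a clean $V\subseteq U$ such that, for each component $E$ of $V$, the image of $\pi_1(E)$ in the fundamental group of the corresponding component of $U$ is free.
\end{theorem}

\begin{proof}
Let $\wt U$ be the disjoint union of the universal covers of the components of $U$. It also unwraps the ends. Choose a clean $V_1\subseteq U$ as in Lemma~\ref{H2}, and let $\wt V_1$ be its pre-image in $\wt U$. Apply Lemma~\ref{cover} to the constant system $B=H_1(\wt V_1;\Z)$ and to the class in $H^1(\wt V_1;B)=\mathrm{Hom}(B,B)$ given by the identity. Since $H^1(\wt U;B)=0$, we obtain a clean $V\subseteq V_1$ such that
\begin{equation}\label{acyc}
H_1(\wt V;\Z)\longrightarrow H_1(\wt V_1;\Z)\quad\text{is zero.}
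\end{equation}

Let $E\subseteq E_1\subseteq U'$ be components of $V\subseteq V_1\subseteq U$, with a base point in $E$. Put $G=\pi_1(U')$, and let $G'$ be the image of $\pi_1(E)$ in $G$. Choose an exact sequence $0\to L\to\mathcal F\to I_G\to0$ with $\mathcal F$ a free $\Z G$-module. The derivation $g\mapsto g-1$ defines a class in $H^1(U';I_G)$. Its coboundary in $H^2(U';L)$ vanishes on $E_1$. After a correction by an inner derivation, we get a derivation $d\colon\pi_1(E_1)\to\mathcal F$ which lifts $g\mapsto g-1$.

On the kernel of $\pi_1(E_1)\to G$, the map $d$ is a homomorphism to an abelian group. By \eqref{acyc}, it vanishes on the kernel of $\pi_1(E)\to G$. So it descends to a derivation on $G'$. This means that the inclusion $I_{G'}\to I_G$ factors through $\mathcal F$, which is free over $\Z G'$. This inclusion splits over $\Z G'$, because its cokernel $\Z G/\Z G'$ is free. Hence $I_{G'}$ is projective, and $G'$ is free by Theorem~\ref{SS}.
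\end{proof}

\subsection{Homology near infinity}\label{notation}
Fix $q\colon X\to\Sigma$ as in Theorem~\ref{surface}. Choose an exhaustion $P_j$ of $\Sigma$ by disks if $\Sigma$ is the plane, and by essential subsurfaces otherwise. Put
\[
O_j=\Sigma\setminus P_j,\qquad U_j=q^{-1}(O_j).
\]
Let $\wt O_1\to O_1$ be the universal cover if $\Sigma$ is the plane, and the restriction of the universal cover of $\Sigma$ otherwise. Let $\wt O_j\subseteq\wt O_1$ be the pre-image of $O_j$. In both cases, every component of $\wt O_j$ is contractible. Let $\wh U_1\to U_1$ be the pull-back of $\wt O_1$, and write $\wh V$ for the pre-image of $V\subseteq U_1$. Our aim is to show that the spaces $\wh U_j$ behave like the spaces $\wt O_j$.

\begin{lemma}\label{proiso}
For every local system $L$ on $\Sigma$, the maps $q_*\colon H_i(U_j;q^*L)\to H_i(O_j;L)$ form a pro-isomorphism.
\end{lemma}

\begin{proof}
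We omit coefficients, and we use \v Cech cohomology for compact sets. The map $q^*$ takes the exact sequence
\[
\cdots\longrightarrow H_c^i(O_j)\longrightarrow H^i_c(\Sigma)\longrightarrow H^i(P_j)\longrightarrow\cdots
\]
to the corresponding sequence for $U_j$, $X$, and $q^{-1}(P_j)$. On the middle terms it is an isomorphism, by \eqref{proj} and (P1), because $q$ is a homotopy equivalence of degree $\pm1$. On the right-hand terms it is a pro-isomorphism, because a homotopy inverse of $q$ and the two homotopies take compact sets to compact sets. By the five lemma, it is a pro-isomorphism on the left-hand terms. The maps $D_{U_j}$ form a pro-isomorphism by (P2), and the maps $D_{O_j}$ are isomorphisms. The result now follows from \eqref{proj}.
\end{proof}

\begin{lemma}\label{unwrap}
The covering $\wh U_1\to U_1$ unwraps the ends. If $\Sigma$ is the plane, then $\wh V$ is connected for every clean $V\subseteq U_1$.
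\end{lemma}

\begin{proof}
If $\Sigma$ is not the plane, use Lemma~\ref{basic} and the fact that $\pi$ is torsion-free. If $\Sigma$ is the plane, then $X$ has one end, so a clean $V$ is connected. It contains some $U_j$, and $H_1(U_j;\Z)\to H_1(O_j;\Z)=\Z$ is onto by \eqref{proj}. So $V$ contains a loop with winding number one.
\end{proof}

The plane needs an extra argument in the next theorem, because its covering $\wt O_1$ does not extend over $\Sigma$.

\begin{theorem}\label{homology}
The maps $H_0(\wh U_j;\Z)\to H_0(\wt O_j;\Z)$ form a pro-isomorphism. For $i\ge1$, the sequence $H_i(\wh U_j;\Z)$ is pro-zero.
\end{theorem}

\begin{proof}
If $\Sigma$ is not the plane, this is Lemma~\ref{proiso} with $L=\Z\pi$. Let $\Sigma$ be the plane. The case $i=0$ follows from Lemma~\ref{unwrap}, and the case $i\ge2$ follows from (P2) and \eqref{zero}. It remains to treat $i=1$.

Put $\Lambda=\Z[t^{\pm1}]$. For a clean $V\subseteq U_1$, let $M(V)$ be the $\Lambda$-module $H_1(\wh V;\Z)$. The Wang sequence identifies $M(V)/(t-1)M(V)$ with the kernel of the winding number $H_1(V;\Z)\to\Z$. These kernels form a pro-zero system by Lemma~\ref{proiso}. So, for each $V$, there is a smaller $V'$ such that $M(V')$ maps into $(t-1)M(V)$.

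Fix a clean $U\subseteq U_1$. By Theorem~\ref{free}, there is a clean $V_0\subseteq U$ such that the image $G_0$ of $\pi_1(V_0)$ in $\pi_1(U)$ is free. Let $N_0$ be the kernel of the winding number on $G_0$, and let $M_0$ be the abelianization of $N_0$. The map $M(V_0)\to M(U)$ factors through $M_0$. The module $M_0$ is the first homology of an infinite cyclic cover of a graph, so it embeds in a free $\Lambda$-module. In particular, $t-1$ is injective on $M_0$, and $\bigcap_n(t-1)^nM_0=0$.

Choose a clean $V_1\subseteq V_0$ such that the image $M_1$ of $M(V_1)$ in $M_0$ lies in $(t-1)^2M_0$. Write $\pi_1(V_1)=\pi_1(\wh V_1)\rtimes\langle\tau\rangle$, where $\tau$ has winding number one. The formula $y\tau^k\mapsto[y]$ defines a derivation $\pi_1(V_1)\to M_1$. Let $\alpha\in H^1(V_1;M_1)$ be its class. We regard $M_1$ as a local system on $U$ through the winding number. Its endomorphism $\theta=t-1$ induces zero on $H_0(W;M_1)=M_1/(t-1)M_1$ for every clean $W\subseteq U$.

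By Lemma~\ref{extend}, there are a clean $V_2\subseteq V_1$ and a derivation $\pi_1(U)\to M_1$ whose class agrees with $(t-1)\alpha$ on $V_2$. The restriction of this derivation to $N_0$ induces a $\Lambda$-linear map $e\colon M_0\to M_1$. Inner derivations vanish on $N_0$, so
\[
e(x)=(t-1)x\quad\text{for every $x$ in the image of }M(V_2)\to M_0.
\]
If such an $x$ lies in $(t-1)^nM_0$, then $(t-1)x=e(x)\in(t-1)^{n+2}M_0$, and so $x\in(t-1)^{n+1}M_0$. By induction, $x=0$. Thus $M(V_2)\to M(U)$ is zero.
\end{proof}

\subsection{Loops near infinity}
We keep the notation of Section~\ref{notation}. The last ingredient passes from homology to fundamental groups.

\begin{theorem}\label{loops}
For every clean $U\subseteq U_1$, there is a clean $V\subseteq U$ such that every loop in $\wh V$ is null-homotopic in $\wh U$.
\end{theorem}

\begin{proof}
Choose a clean $V_0\subseteq U$ as in Theorem~\ref{free}. By Theorem~\ref{homology}, choose a clean $V_1\subseteq V_0$ such that $H_1(\wh V_1;\Z)\to H_1(\wh V_0;\Z)$ is zero.

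Let $Z$ be a component of $\wh V_1$, with a base point. Let $N$ be the fundamental group of the component of $\wh U$ which contains $Z$. Let $H\subseteq H_0\subseteq N$ be the images of the fundamental groups of $Z$ and of the component of $\wh V_0$ containing $Z$. Then $H_0$ is free, being a subgroup of a free group, and
\begin{equation}\label{comm}
H\subseteq[H_0,H_0].
\end{equation}
The left ideal $L_Z=\Z N\cdot I_H$ is a local system on one component of $\wh U$. Extend it by zero to the other components. Let $\alpha_Z\in H^1(\wh V_1;L_Z)$ be the class given by the derivation $h\mapsto h-1$ on $Z$ and by zero elsewhere. Apply Lemma~\ref{cover} to the system $\prod_ZL_Z$ and the class $(\alpha_Z)_Z$. We get one clean $V\subseteq V_1$ such that, for every $Z$, the class $\alpha_Z|\wh V$ extends over $\wh U$.

Consider a loop in $\wh V$. It lies in some $Z$, and a path in $Z$ to the base point makes it an element $x\in H$. The extension of $\alpha_Z$ is represented by a derivation $d\colon N\to L_Z$. Its class agrees with $\alpha_Z$ on our loop, so after adding an inner derivation we have $d(x)=x-1$.

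Put $I=I_{H_0}$. The projection $\Z N\to\Z H_0$ which deletes the elements outside $H_0$ is a map of $H_0$-bimodules. It takes $L_Z$ into $\Z H_0\cdot I_H$, which lies in $I^2$ by \eqref{comm}. Restrict $d$ to $H_0$ and compose it with this projection. The result corresponds to a map of left $\Z H_0$-modules
\[
e\colon I\longrightarrow I^2\qquad\text{with}\qquad e(x-1)=x-1.
\]
Since $e(I^n)=I^{n-1}e(I)\subseteq I^{n+1}$, the element $x-1$ lies in every power of $I$. By Theorem~\ref{Magnus}, $x=1$.
\end{proof}

\section{Ingredients for proving Theorem~\ref{T3}}
\subsection{A chain of normal subgroups}
Let $F$ be the free group on $a,b$. Define finite subsets $R_k\subseteq F$ by $R_1=\{[a,b]\}$ and
\[
R_{k+1}=\big\{[uru^{-1},vrv^{-1}]: r\in R_k,\text{ and $u,v\in F$ have length at most }2\big\}.
\]
Let $N_k$ be the normal closure of $R_k$. Then $N_1=[F,F]$ and $N_{k+1}\subseteq[N_k,N_k]$. The following lemma says that, in a quotient of cohomological dimension two, the relations $R_{k+1}$ imply the relations $R_k$.

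\begin{lemma}\label{commute}
Let $\Gamma$ be a quotient of $F$ with $\cd\Gamma\le2$ and with abelianization $\Z^2$. Let $r\in[\Gamma,\Gamma]$. If the conjugates of $r$ by words of length at most two commute with one another, then $r=1$.
\end{lemma}

\begin{proof}
Suppose $r\ne1$. For $i=1,2$, let $B_i$ be generated by the conjugates of $r$ by words of length at most $i$. These groups are free abelian of rank one or two. For $x\in\{a^{\pm1},b^{\pm1}\}$, we have $xB_1x^{-1}\subseteq B_2$.

Suppose $B_1$ has rank two. Its centralizer $C$ is abelian of rank two by Theorem~\ref{Bieri}, and it contains $B_2$. So $C$ centralizes $xB_1x^{-1}$, that is, $C\subseteq xCx^{-1}$ for all four choices of $x$. Hence $C$ is normal. Each element of $C$ has a positive power in $B_1\subseteq[\Gamma,\Gamma]$, so $C$ maps trivially to $\Z^2$. Then $\langle C,a\rangle=C\rtimes\langle a\rangle$ is solvable of Hirsch length three. This contradicts Theorem~\ref{Bieri}.

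Suppose $B_1$ has rank one. Then $\langle r\rangle$ is commensurable with its conjugates by the generators, and hence with all its conjugates. By Theorem~\ref{Krop}, $\Gamma$ acts on a tree with infinite cyclic vertex and edge stabilizers. If $r$ fixes no vertex, then $\Gamma$ preserves the axis of $r$. In this case $\Gamma$ is polycyclic of Hirsch length at most two. Its abelianization is $\Z^2$, so $[\Gamma,\Gamma]$ is finite and therefore trivial, a contradiction.

So $r$ fixes a vertex. All vertex stabilizers are then commensurable with $\langle r\rangle$, and they map trivially to $\Z^2$. The quotient $F'$ of $\Gamma$ by the subgroup they generate is free. It has two generators and maps onto $\Z^2$, so its rank is two. The surjection $F\to\Gamma\to F'$ is therefore an isomorphism. But $r$ is trivial in $F'$, a contradiction.
\end{proof}

\begin{theorem}\label{nosandwich}
Let $m\geq2$, and let $K$ be a normal subgroup of $F$ with $N_m\subseteq K\subseteq N_2$. Then $\cd(F/K)>2$.
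\end{theorem}

\begin{proof}
Since $K\subseteq[N_1,N_1]$, the group $F/K$ has abelianization $\Z^2$, and $N_1\not\subseteq K$. So there is $k\ge1$ with $N_{k+1}\subseteq K$ and $N_k\not\subseteq K$. If $\cd(F/K)\le2$, then Lemma~\ref{commute} shows that every element of $R_k$ lies in $K$, a contradiction.
\end{proof}

Theorem~\ref{nosandwich} will be played against the following standard property of $3$-manifolds.

\begin{lemma}\label{cdtwo}
An orientable, aspherical, non-compact $3$-manifold $M$ has arbitrarily small neighborhoods of infinity whose components have fundamental groups of cohomological dimension at most two.
\end{lemma}

\begin{proof}
Suppose every compact set lies in a compact contractible submanifold bounded by a sphere. Then the complements of these submanifolds are simply connected, by the Seifert--van Kampen theorem. Otherwise, let $K$ be a large compact connected submanifold which lies in no such submanifold. Since $\pi_2(M)=0$, every embedded sphere in $M\setminus K$ bounds a compact contractible submanifold of $M$, and this must be disjoint from $K$. By the sphere theorem \cite{Hempel}, each component of $M\setminus K$ has $\pi_2=0$. Being a non-compact $3$-manifold, it is aspherical and has the homotopy type of a $2$-complex.
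\end{proof}

\subsection{A manifold containing a pair of pants at infinity}\label{manifold}
For a non-compact $3$-manifold $M$, let $M^-$ be the complement of an open regular neighborhood of a properly embedded piecewise linear ray. Then $M^-$ is homotopy equivalent to $M$, and its boundary is a plane.

The Whitehead manifold $\Wh$ \cite{Whitehead} is contractible, and it is an increasing union of solid tori $T_1\subset T_2\subset\cdots$. The manifold $\Wh\setminus\Int(T_1)$ is a union of exteriors of the Whitehead link, glued along tori. So it is irreducible and has incompressible boundary. We form $\Wh^-$ using a ray which starts in $T_1$ and crosses each $\partial T_k$ once. Each $T_k$ then meets the plane $\partial\Wh^-$ in a disk.

\begin{lemma}\label{meridian}
The core circle $\mu$ of the annulus $\partial\Wh^-\setminus T_1$ has infinite order in $\pi_1(\Wh^-\setminus T_1)$.
\end{lemma}

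\begin{proof}
Let $E$ be the closure of $\Wh^-\setminus T_1$. Its boundary is a once-punctured torus, in which $\mu$ encircles the puncture. If $\mu$ has finite order, the loop theorem gives a compressing disk for $\partial E$. Since $\partial T_1$ is incompressible in $\Wh\setminus\Int(T_1)$, the boundary of this disk is parallel to $\mu$. Adding a meridian disk of the ray, we get a sphere in $\Wh\setminus T_1$ which crosses the ray exactly once. This sphere cannot bound a ball in $\Wh\setminus\Int(T_1)$, contradicting irreducibility.
\end{proof}

Write $\R^3=\mathbb B\cup(\mathbb S^2\times[0,\infty))$, where $\mathbb B$ is a closed ball. Divide $\mathbb S^2$ into a pair of pants $P$ and three disks $D_1,D_2,D_3$. Identify $\pi_1(P)$ with $F$ so that the boundary curves are $a$, $b$, and $(ab)^{-1}$. Replace each half-space $D_i\times[0,\infty)$ by a copy of $\Wh^-$. We glue along the boundary planes so that orientations match and $\partial T_k\cap\partial\Wh^-$ corresponds to $\partial D_i\times\{k\}$. The result is a contractible $3$-manifold $W_0$ which contains $\mathbb B\cup(P\times[0,\infty))$.

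Now let $M$ be as in Theorem~\ref{T3}. Choose a closed half-space, the regular neighborhood of a ray, in the interior of one copy of $\Wh^-$. Replace it by $M^-$, again matching orientations. This gives an oriented $3$-manifold $W$ which is homotopy equivalent to $M$ and contains $\mathbb B\cup(P\times[0,\infty))$. By Tietze's theorem, the identity of $\partial M^-$ extends to a proper map from $M^-$ to the half-space. So there is a proper map $c\colon W\to W_0$ which is the identity outside $M^-$.

\subsection{A plus construction at infinity}\label{plus}
Let $Y_k$ be obtained from $P$ by attaching a $2$-cell $e_r$ along each $r\in R_k$. Thus $\pi_1(Y_k)=F/N_k$. We also write $e_r$ for the class of this cell in $\pi_2(Y_k,P)$.

Define $f_k\colon Y_{k+1}\to Y_k$ to be the identity on $P$, and to send the cell attached along $[uru^{-1},vrv^{-1}]$ by a map representing the commutator $[u\cdot e_r,v\cdot e_r]\in\pi_2(Y_k,P)$. A commutator has zero Hurewicz image in the universal cover of $Y_k$. Hence, for every local system $L$ on $Y_k$,
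\begin{equation}\label{null}
(f_k)_*\colon C_*(Y_{k+1},P;f_k^*L)\longrightarrow C_*(Y_k,P;L)\quad\text{is zero.}
\end{equation}
Let $f_0\colon Y_1\to\mathbb B$ be any extension of the inclusion $P\subseteq\mathbb B$.

Form $X$ from $W$ and the cylinders $Y_k\times[k-1,k]$, for $k\ge1$, as follows. Identify $P\times[k-1,k]$ with the corresponding subset of $W$. Glue $Y_{k+1}\times\{k\}$ to $Y_k\times\{k\}$ by $f_k$, and glue $Y_1\times\{0\}$ to $\mathbb B$ by $f_0$. We take all maps to be piecewise linear and triangulate, so that $X$ is a three-dimensional complex. The same construction, applied to $W_0$, gives a complex $X_0$. The map $c$ extends by the identity to a proper map $c\colon X\to X_0$.

Each new $2$-cell $e_r\times\{k\}$ is a free face of the $3$-cell $e_r\times[k-1,k]$ until the next cylinder is attached. So the inclusion $\iota\colon W\to X$ is a homotopy equivalence. Define $[X]=\iota_*[W]$.

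\begin{theorem}\label{duality}
The pair $(X,[X])$ is an open Poincar\'e complex of formal dimension three.
\end{theorem}

\begin{proof}
Choose an exhaustion of $W$ by compact polyhedra $K_k\supseteq\mathbb B$ which meet $P\times[0,\infty)$ in $P\times[0,k]$. For $k\geq1$, let $U_k$ be the complement in $X$ of $K_k$ and the first $k$ cylinders. Put $U_0=X$. Let $L$ be a local system on $U_k$.

The set $U_k\setminus W$ is the union of the open cells $e_r\times\{l\}$ and $e_r\times(l-1,l)$ with $l>k$ and $r\in R_l$. By \eqref{null}, each of these $3$-cells has zero incidence with the $2$-cells of lower level. So the compactly supported cellular cochain complex of $U_k\setminus W$ is a direct sum of acyclic complexes, one for each pair of cells. Hence
\[
\iota^*\colon H^*_c(U_k;L)\longrightarrow H^*_c(U_k\cap W;L)
\]
is an isomorphism. By the projection formula, $D_{U_k}=\iota_*\circ D_{U_k\cap W}\circ\iota^*$, and $D_{U_k\cap W}$ is an isomorphism because $W$ is a manifold. So the kernel and cokernel of $D_{U_k}$ are naturally those of
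\[
\iota_*\colon H_*(U_k\cap W;L)\longrightarrow H_*(U_k;L).
\]
For $k=0$, this map is an isomorphism, which gives (P1).

For $k\ge1$, its kernel is a quotient of $H_{*+1}(U_k,U_k\cap W;L)$, and its cokernel is a subgroup of $H_*(U_k,U_k\cap W;L)$. The part of the union of cylinders above height $k$ deformation retracts to $Y_{k+1}$. So, by excision,
\[
H_*(U_k,U_k\cap W;L)\cong H_*(Y_{k+1},P;L),
\]
and the inclusion $U_{k+1}\subseteq U_k$ corresponds to $f_{k+1}$. This map is zero by \eqref{null}. Therefore (P2) holds for $U=U_k$ with $V=U_{k+1}$, and hence for every $U$.
\end{proof}

The last lemma of this section says that the quotients of $F$ are visible at infinity.

\begin{lemma}\label{visible}
There is a connected neighborhood of infinity $U\subseteq X_0$ such that, for every $m\ge2$, the set $Y_m\times\{m\}$ lies in $U$, and the homomorphism $F\to\pi_1(Y_m)\to\pi_1(U)$ has kernel $N_2$.
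\end{lemma}

\begin{proof}
Remove from $X_0$ the ball $\mathbb B$, the first cylinder, and the three copies of $T_1\cap\Wh^-$. The remaining set $U$ is a union of four pieces. One deformation retracts to $Y_2$. The other three are copies of $\Wh^-\setminus T_1$, attached to the first along the annuli $\partial D_i\times(1,\infty)$. The core circles of these annuli have infinite order in $F/N_2$, as its abelianization shows, and in the other pieces by Lemma~\ref{meridian}. So $\pi_1(U)$ is an iterated amalgamated free product, and its factor $\pi_1(Y_2)=F/N_2$ injects.
\end{proof}

\section{Finishing the proofs of Theorem~\ref{T1}, Theorem~\ref{T2}, and Theorem~\ref{T3}}\label{finish}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take $q\colon X\to\Sigma$ from Theorem~\ref{surface}, and use the notation of Section~\ref{notation}. We check the hypothesis of Theorem~\ref{Whitehead}. Let $\Cyl_j$ be the mapping cylinder of $U_j\to O_j$. It is covered by the mapping cylinder $\wh{\Cyl}_j$ of $\wh U_j\to\wt O_j$, whose components are contractible.

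Fix $i$ and $j$, and let $m$ be large. Lift a given map $(\mathbb D^i,\mathbb S^{i-1})\to(\Cyl_m,U_m)$ to $(\wh{\Cyl}_m,\wh U_m)$. It is enough to extend its boundary to a disk in $\wh U_j$ lying in the same component of $\wh{\Cyl}_j$, because two such disks are homotopic relative to the boundary.

For $i=0$ and $i=1$, this is possible because $H_0(\wh U_j;\Z)\to H_0(\wt O_j;\Z)$ is a pro-isomorphism (Theorem~\ref{homology}). For $i=2$, it is possible by Theorem~\ref{loops}. For $i\ge3$, Theorem~\ref{homology} and Theorem~\ref{loops} provide an arbitrarily long chain of inclusions among the $\wh U_l$, with $l\geq j$, each trivial on fundamental groups and on homology in degrees $1,\dots,i-1$. Apply Lemma~\ref{Hurewicz} to the components which contain the given sphere. In each case, $m$ depends only on $i$ and $j$. So $q$ is a proper homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
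A triangulated non-compact surface is an open Poincar\'e complex. By Theorem~\ref{T1}, every proper homotopy type of open Poincar\'e complexes of formal dimension two arises in this way. Properly homotopy equivalent surfaces are homeomorphic \cite[Theorem 2]{Das}. This proves the first statement.

For the second, use Theorem~\ref{T1} to replace both complexes by surfaces. Neither surface is the plane or the punctured plane. By \cite[Theorem 1]{Das}, a pseudo proper homotopy equivalence between them is properly homotopic to a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $X$ be the complex of Section~\ref{plus}. It is homotopy equivalent to $W$, and hence to $M$. By Theorem~\ref{duality}, it is an open Poincar\'e complex of formal dimension three.

Suppose $f\colon X\to M'$ is a proper homotopy equivalence to a manifold, with proper homotopy inverse $g$. Then $M'$ is aspherical and non-compact. Comparing cohomology with compact support, with coefficients in $\Z/2$ and in $\Z$, shows that $M'$ is three-dimensional and orientable.

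Let $U\subseteq X_0$ be given by Lemma~\ref{visible}. By Lemma~\ref{cdtwo}, there is a neighborhood of infinity $O\subseteq M'$ with $cg(O)\subseteq U$, whose components have fundamental groups of cohomological dimension at most two. For large $m$, the map $f$ sends $Y_m\times\{m\}$ into a component $O'$ of $O$. Moreover, for large $m$, a proper homotopy from $cgf$ to $c$ keeps $Y_m\times\{m\}$ inside $U$. Since $c$ is the identity on this set, the composite
\[
F\longrightarrow F/N_m=\pi_1(Y_m)\longrightarrow\pi_1(O')\longrightarrow\pi_1(U)
\]
has kernel $N_2$. So the kernel $K$ of $F\to\pi_1(O')$ satisfies $N_m\subseteq K\subseteq N_2$. But $F/K$ is a subgroup of $\pi_1(O')$, and therefore $\cd(F/K)\le2$. This contradicts Theorem~\ref{nosandwich}.
\end{proof}

\section{Appendix}
\subsection{Three facts from homotopy theory}
The following facts are well known. We include proofs for the exact forms used above.

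\begin{lemma}\label{ghost}
Let $C^{(0)}\to C^{(1)}\to\cdots\to C^{(r)}$ be chain maps, each zero on homology. Suppose $C^{(0)}$ consists of free modules and vanishes outside $r$ consecutive degrees. Then the composite is null-homotopic.
\end{lemma}

\begin{proof}
Suppose the map $C^{(0)}\to C^{(k)}$ has been changed by a homotopy so that it vanishes in the lowest $k$ of these degrees. In the next degree, its values are cycles, and these become boundaries in $C^{(k+1)}$. By freeness, a further homotopy makes the map to $C^{(k+1)}$ vanish in this degree too.
\end{proof}

The next lemma is the eventual Hurewicz theorem; compare \cite{Ferry}.

\begin{lemma}\label{Hurewicz}
For each $k\ge1$, there is an integer $n_k$ with the following property. Take $n_k$ composable maps between connected CW complexes, each trivial on $\pi_1$ and on $H_i(-;\Z)$ for $1\le i\le k$. Then their composite factors through a $k$-connected CW complex.
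\end{lemma}

\begin{proof}
For $k=1$, one map suffices: attach $2$-cells to its domain. For $k\geq2$, take $n_k=2n_{k-1}+1$. The first $n_{k-1}$ maps and the last $n_{k-1}$ maps factor through $(k-1)$-connected complexes $C$ and $C'$. The resulting map $C\to C'$ is zero on $H_k$, and hence on $\pi_k$ by the Hurewicz theorem. So it extends over the complex obtained from $C$ by attaching $(k+1)$-cells to kill $\pi_k$.
\end{proof}

Finally, we need a form of the Whitehead theorem in the proper category; compare \cite{FTW}.

\begin{theorem}\label{Whitehead}
Let $q\colon X\to Y$ be a pseudo proper homotopy equivalence between complexes, with mapping cylinder $\Cyl$. Suppose that, for each $i\ge0$, each neighborhood of infinity $C\subseteq\Cyl$ contains a neighborhood of infinity $C'$ with the following property: every map $(\mathbb D^i,\mathbb S^{i-1})\to(C',C'\cap X)$ is homotopic in $C$, relative to $\mathbb S^{i-1}$, to a map into $X$. Then $q$ is a proper homotopy equivalence.
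\end{theorem}

\begin{proof}
After a proper homotopy, which affects neither the hypothesis nor the conclusion, we may assume that $q$ is cellular. Suppose the identity of $\Cyl$ is properly homotopic, relative to $X$, to a map $r$ which takes the $(i-1)$-skeleton into $X$. Since $q$ is a homotopy equivalence, the restriction of $r$ to each $i$-cell can be deformed into $X$ relative to its boundary. By the hypothesis, these deformations can be chosen so that each compact set meets only finitely many of them. Extending them over the higher cells, one cell at a time, gives a proper homotopy of $r$. As $\Cyl$ is finite-dimensional, finitely many such steps give a proper deformation retraction of $\Cyl$ to $X$.
\end{proof}

\end{document}
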